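\documentclass[a4paper]{amsart}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hn}{\mathcal{H}^{n-1}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\diam}{\operatorname{diam}}

\begin{document}

\title[Smoothness in the $L_p$ Minkowski problem via caps]
{Smoothness in the $L_p$ Minkowski problem\\ by a comparison of two caps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Bianchi, B\"or\"oczky and Colesanti on the $C^1$ smoothness of solutions of the $L_p$ Minkowski problem for $p<1$. It uses no result on Monge-Amp\`ere equations.
\end{abstract}

\maketitle

\section{Introduction}

Let $K\subset\R^n$, $n\geq2$, be a convex body that contains the origin $o$, possibly on its boundary. Denote its support function by $h_K$, its surface area measure by $S_K$, and its normal cone at $x\in K$ by $N(K,x)$. The $L_p$ Minkowski problem, which goes back to Lutwak \cite{Lut}, consists in prescribing the measure $h_K^{1-p}\,dS_K$; see B\"or\"oczky \cite{Bor} for a survey. We deal with the case
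\begin{equation}\label{problem}
h_K^{1-p}\,dS_K=f\,d\Hn\quad\text{on $S^{n-1}$},\qquad \tau_1\leq f\leq\tau_2,
\end{equation}
where $p<1$, $f$ is a Borel function, and $\tau_1,\tau_2$ are positive constants.

Chou and Wang \cite{CW} showed that a solution exists if $-n<p<1$, and that every solution has $o$ in its interior if $p\leq 2-n$. For larger $p$ the origin can lie on $\partial K$, and then the equation degenerates at the zeros of $h_K$. By the localization theorem of Caffarelli \cite{Caf}, all singular points of $\partial K$ belong to
\[
X_0=\{x\in\partial K:\ N(K,x)\subset N(K,o)\}.
\]
The main result of Bianchi, B\"or\"oczky and Colesanti \cite[Theorem~1.2]{BBC} gives two conditions under which there are no singular points at all.

\begin{theorem}[Bianchi, B\"or\"oczky, Colesanti]\label{main}
Let $n\geq2$ and $p<1$, and let the convex body $K\ni o$ satisfy \eqref{problem}. Then $\partial K$ is $C^1$ in each of the following cases:
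\begin{enumerate}[(i)]
\item $n\in\{2,3\}$, or $n>3$ and $p<4-n$;
\item $\Hn(X_0)=0$.
\end{enumerate}
\end{theorem}

Claim (ii) contains the smoothness result of \cite{CW} for the more restrictive equation $dS_K=fh_K^{p-1}\,d\Hn$.

The proof in \cite{BBC} rewrites \eqref{problem} as a Monge-Amp\`ere equation in $\R^{n-1}$ and quotes Caffarelli's theorem outside $X_0$. For Claim (ii), it then constructs tilted sections by minimizing a volume, locates their centroids by a first variation, normalizes them with John's theorem, and applies Alexandrov's estimate and the comparison principle.

We use none of these tools. Both claims, and also the fact that singular points lie in $X_0$, follow from one property of arbitrary convex bodies. To state it, let $z$ be a singular point of $\partial K$, so that $\dim N(K,z)\geq2$. A \emph{sector} at $z$ is a two-dimensional set $L\cap N(K,z)$, where $L$ is a two-dimensional linear subspace. A sector is the positive hull of two linearly independent unit vectors, which we call its \emph{edges}. For $t>0$ and $\|u\|<1$, set
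\begin{equation}\label{defs}
A_t=\{\xi\in S^{n-1}:\ h_K(\xi)-\langle z,\xi\rangle\leq t\},
\qquad
T_u(\xi)=\frac{\xi+u}{\|\xi+u\|}\quad(\xi\in S^{n-1}).
\end{equation}

\begin{prop}\label{key}
Let $z$ be a singular point of a convex body $K\subset\R^n$, let $u_0,u_1$ be the edges of a sector at $z$, and let $u=(u_0+u_1)/2$. Then, as $t\to0^+$,
\begin{enumerate}[(i)]
\item $S_K(T_uA_t)=O(t)$;
\item for every closed hemisphere $H$ that has $u_1$ in its interior, $S_K(A_t\cap H)$ is positive and
\[
\frac{S_K(T_uA_t)}{S_K(A_t\cap H)}\longrightarrow0.
\]
\end{enumerate}
\end{prop}

The reason for (ii) is that a thin cap of $K$ in the middle direction $u$ has much less volume than a cap of comparable height in the edge direction $u_1$. Thus, pushing normal vectors towards $u$ loses almost all of their surface area measure. On the other hand, \eqref{problem} and the subadditivity of $h_K$ show that a fixed proportion is kept, at least when $S_K$ has no mass on the zeros of $h_K$.

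The proof of Theorem~\ref{main}~(i) also gives the following bound, which \cite{BBC} obtains from its Proposition~1.3.

\begin{corollary}\label{dimension}
If $p<1$, $K$ satisfies \eqref{problem} and $o\in\partial K$, then $\dim N(K,o)\leq(n+p)/2$.
\end{corollary}

Several of the ideas below come from earlier work. The count of powers of $t$ behind Theorem~\ref{main}~(i) and Corollary~\ref{dimension} is that of \cite[Proposition~1.3]{BBC}, carried out on the sphere. Inequality \eqref{push} is a version of the contraction estimate in the proof of \cite[Proposition~3.4]{BBC}. Seeking a contradiction at the end of a segment on which a convex function is affine is the strategy of \cite{Caf}, and our two comparisons of $S_K$ with caps play the part of the two estimates for sections used there. Guillen and Kitagawa \cite{GK} developed that strategy without renormalizing sections, and Jhaveri and Savin \cite{JS} and Figalli and Jhaveri \cite{FJ} derived strict convexity from doubling conditions. Ghomi, Howard and Lai \cite[Proposition~4.4]{GHL} bound the area of a cap at a singular point in the same way as we do in Proposition~\ref{key}~(i). The contribution of this note is Proposition~\ref{key}~(ii), with its direct proof.

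Section~\ref{sec-prelim} lists the elementary facts that we need. Proposition~\ref{key} is proved in Section~\ref{sec-caps}, and it is applied to \eqref{problem} in Section~\ref{sec-main}.

\section{Notation and preliminaries}\label{sec-prelim}

Our reference for convex geometry is Schneider \cite{Sch}. Convex bodies are compact and have interior points. We write $V$ for volume, $\Hn$ for $(n-1)$-dimensional Hausdorff measure, and $B^n$ for the unit ball. The letter $c$ stands for positive constants, which may change from one occurrence to the next and never depend on the parameter $t$ or on the set $\omega$.

The support function $h_K(\xi)=\max_{y\in K}\langle y,\xi\rangle$ is positively homogeneous and subadditive. If $o\in K$, then it is non-negative and Lipschitz with constant $\diam K$. Faces and normal cones are given by
\[
F(K,\xi)=\{x\in K:\langle x,\xi\rangle=h_K(\xi)\},\qquad
N(K,x)=\{\xi\in\R^n:\langle x,\xi\rangle=h_K(\xi)\}.
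\]
In particular, $N(K,o)=\{h_K=0\}$ if $o\in K$. Each normal cone is closed and convex and contains no line. At a singular point it is the union of its sectors. The boundary of $K$ is $C^1$ exactly when it has no singular point \cite[Theorem~2.2.4]{Sch}. For a Borel set $\omega\subset S^{n-1}$, we have by definition
\[
S_K(\omega)=\Hn\Big(\bigcup_{\xi\in\omega}F(K,\xi)\Big).
\]

We use three standard facts about a convex body $M$.
\begin{enumerate}[(a)]
\item If $M$ lies in a convex body $M'$, then $\Hn(\partial M)\leq\Hn(\partial M')$.
\item If $M$ contains a ball of radius $r$, then $r\,\Hn(\partial M)\leq nV(M)$. To see this, centre the ball at $o$ and use $nV(M)=\int h_M\,dS_M$.
\item If $M$ has width $w$ in the direction $e$, then the part of $M$ in a slab of width $s$ orthogonal to $e$ has volume at most $(ns/w)V(M)$. Indeed, each section of $M$ orthogonal to $e$ has area at most $nV(M)/w$, because $M$ contains the two cones over it with apices in $F(M,e)$ and $F(M,-e)$.
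\end{enumerate}

Finally, if $\|u\|<1$, then $T_u$ is the translation by $u$ followed by the radial projection of the sphere $u+S^{n-1}$, which surrounds $o$. Hence $T_u$ is a diffeomorphism of $S^{n-1}$, and its Jacobian has a positive lower bound.

\section{Some results on caps of convex bodies}\label{sec-caps}

Equation \eqref{problem} plays no role in this section. Translating $K$ and $z$ together changes neither $S_K$ nor $A_t$, so we assume here that $z=o\in\partial K$. Then $h_K\geq0$ and $A_t=\{\xi\in S^{n-1}:h_K(\xi)\leq t\}$. Let $R=\diam K$ and $0<t\leq R$. For $u\in N(K,o)$ with $\|u\|<1$, consider the cap
\[
C_t=\{y\in K:\ \langle y,u\rangle\geq-t\}.
\]
It contains $(t/R)K$, and hence a ball of radius $ct$.

\begin{lemma}\label{cap}
We have $S_K(T_uA_t)\leq\Hn(\partial C_t)$.
\end{lemma}

\begin{proof}
If $\xi\in A_t$ and $y\in F(K,T_u\xi)=F(K,\xi+u)$, then
\[
0\leq h_K(\xi+u)=\langle y,\xi\rangle+\langle y,u\rangle\leq t+\langle y,u\rangle.
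\]
Therefore $y\in C_t\cap\partial K\subset\partial C_t$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{key}]
Since $u=(u_0+u_1)/2$ and both $\langle y,u_0\rangle$ and $\langle y,u_1\rangle$ are non-positive on $K$, we have
\begin{equation}\label{slabs}
-2t\leq\langle y,u_i\rangle\leq0\qquad\text{for $y\in C_t$ and $i=0,1$.}
\end{equation}
Thus $C_t$ lies in the product of a disc of radius $O(t)$ in the plane $L$ spanned by $u_0,u_1$ and the ball $RB^n\cap L^\perp$. This product has surface area $O(t)$, so Claim~(i) follows from (a) and Lemma~\ref{cap}.

For Claim (ii), we compare $C_t$ with the cap
\[
D_t=\{y\in K:\ \langle y,u_1\rangle\geq-2t\},
\]
which contains $C_t$ by \eqref{slabs}.

\medskip
\textit{Step 1. $V(C_t)/V(D_t)\to0$ as $t\to0^+$.}

Fix $\delta>0$. The vector $u_1-\delta u_0$ lies in $L$ but not in the sector, so it is not in $N(K,o)$. Hence some $y\in K$ satisfies
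\[
\delta\langle y,u_0\rangle<\langle y,u_1\rangle\leq0.
\]
For all small $t$, the segment $[o,y]$ contains a point $y_t$ with $\langle y_t,u_0\rangle=-2t/\delta$. Then $\langle y_t,u_1\rangle>-2t$, so $y_t\in D_t$. As $o\in D_t$ too, the width of $D_t$ in the direction $u_0$ is at least $2t/\delta$. By \eqref{slabs}, $C_t$ lies in a slab of width $2t$ orthogonal to $u_0$. Now (c) gives $V(C_t)\leq n\delta\,V(D_t)$ for all small $t$, and $\delta$ was arbitrary.

\medskip
\textit{Step 2. $t\,S_K(A_t\cap H)\geq c\,V(D_t)$.}

Write $H=\{\xi\in S^{n-1}:\langle b,\xi\rangle\geq0\}$ with $\|b\|=1$, and let $\lambda=\langle b,u_1\rangle/4\in(0,1/4]$. The body $\lambda D_t$ lies in $K$ and in the slab
\[
\{x\in\R^n:\ -2\lambda t\leq\langle x,u_1\rangle\leq0\}.
\]
Each line parallel to $b$ meets this slab in a segment of length $t/2$.

Let $y\in\inte D_t$. Then $\lambda y\in\inte K$, so $x=\lambda y+sb\in\partial K$ for some $s>0$. Since $\langle x,u_1\rangle\leq0$, the point $x$ is still in the slab, and so $s\leq t/2$. If $\xi$ is an outer unit normal of $K$ at $x$, then
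\[
h_K(\xi)=\langle x,\xi\rangle\leq\lambda h_K(\xi)+s\langle b,\xi\rangle,
\]
and consequently
\[
0\leq h_K(\xi)/2\leq s\langle b,\xi\rangle\leq t/2.
\]
This shows that $\xi\in A_t\cap H$.

We have proved that every line parallel to $b$ which meets the interior of $\lambda D_t$ also meets $\bigcup_{\xi\in A_t\cap H}F(K,\xi)$. Orthogonal projection does not increase $\Hn$, so the projection of this interior onto $b^\perp$ has area at most $S_K(A_t\cap H)$. By Fubini's theorem,
\[
\lambda^nV(D_t)\leq\frac t2\,S_K(A_t\cap H).
\]

\medskip
\textit{Step 3. Conclusion.}

Step 2 shows in particular that $S_K(A_t\cap H)>0$. Since $C_t$ contains a ball of radius $ct$, (b) and Lemma~\ref{cap} give $V(C_t)\geq ct\,S_K(T_uA_t)$. By Steps 2 and 1,
\[
c\,\frac{S_K(T_uA_t)}{S_K(A_t\cap H)}\leq\frac{V(C_t)}{V(D_t)}\longrightarrow0.\qedhere
\]
\end{proof}

\section{Proofs of Theorem~\ref{main} and Corollary~\ref{dimension}}\label{sec-main}

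Let $K\ni o$ satisfy \eqref{problem} with $p<1$. Put $h=h_K$ and $Z=\{\xi\in S^{n-1}:h(\xi)=0\}$. Integrating \eqref{problem} over $Z$ gives $\Hn(Z)=0$. Outside $Z$ we may divide \eqref{problem} by $h^{1-p}$, so every Borel set $\omega\subset S^{n-1}$ satisfies
\begin{equation}\label{density}
\tau_1\int_\omega h^{p-1}\,d\Hn\leq S_K(\omega\setminus Z)\leq\tau_2\int_\omega h^{p-1}\,d\Hn.
\end{equation}
Fix $u$ with $\|u\|<1$. Subadditivity gives $h(T_u\xi)\leq(h(\xi)+h(u))/(1-\|u\|)$. We apply the first inequality of \eqref{density} to $T_u\omega$ and change variables. Since $p-1<0$, we obtain
\begin{equation}\label{push}
S_K(T_u\omega)\geq c\int_\omega\big(h(\xi)+h(u)\big)^{p-1}\,d\Hn(\xi).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{main}]
Suppose that $z\in\partial K$ is singular. Take any sector $\Sigma$ at $z$, with edges $u_0,u_1$. Let $u=(u_0+u_1)/2$, and define $A_t$ by \eqref{defs}.

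We first show, without using either hypothesis, that
\begin{equation}\label{vanish}
h=0\quad\text{on $\Sigma$.}
\end{equation}
If $h(u_1)>0$, then there is a point $q\in\inte K$ with $\langle q,u_1\rangle>0$. On the closed hemisphere $H=\{\xi\in S^{n-1}:\langle q,\xi\rangle\geq0\}$ we have $h(\xi)>\langle q,\xi\rangle\geq0$. Hence $H\cap Z=\emptyset$, and $(h+h(u))/h$ is bounded on $H$. By \eqref{push} and \eqref{density},
\[
S_K(T_uA_t)\geq c\int_{A_t\cap H}h^{p-1}\,d\Hn\geq c\,S_K(A_t\cap H),
\]
contrary to Proposition~\ref{key}~(ii). So $h(u_1)=0$, and $h(u_0)=0$ by symmetry. As $h$ is non-negative and sublinear, \eqref{vanish} follows. In particular $h(u)=0$. Moreover, $z$ and $\Sigma$ were arbitrary, so every singular point belongs to $X_0$.

\medskip
\emph{Claim (i).}
Both $h$ and $h-\langle z,\cdot\rangle=h_{K-z}$ vanish on the arc $\Sigma\cap S^{n-1}$. Therefore both are at most $t$ on the set $I_t$ of unit vectors within distance $t/\diam K$ of this arc. In particular, $I_t\subset A_t$. For small $t$ we have $\Hn(I_t)\geq ct^{n-2}$, so \eqref{push} and Proposition~\ref{key}~(i) give
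\[
c\,t^{p-1}\,t^{n-2}\leq S_K(T_uI_t)\leq S_K(T_uA_t)=O(t).
\]
Letting $t\to0^+$, we find $p\geq4-n$. This contradicts $p<1$ if $n\leq3$, and it contradicts the hypothesis if $n>3$.

\medskip
\emph{Claim (ii).}
Let $\xi\in Z$ and $x\in F(K,\xi)$. Either $x$ is singular, or $N(K,x)$ is the ray spanned by $\xi$. In both cases $x\in X_0$. Hence $S_K(Z)\leq\Hn(X_0)=0$, and \eqref{push} and \eqref{density} give
\[
S_K(T_uA_t)\geq c\int_{A_t}h^{p-1}\,d\Hn\geq c\,S_K(A_t\setminus Z)=c\,S_K(A_t).
\]
This contradicts Proposition~\ref{key}~(ii) for the hemisphere centred at $u_1$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{dimension}]
Take $z=o$ and $k=\dim N(K,o)$. Choose linearly independent unit vectors $u_1,\dots,u_k\in N(K,o)$, and let $u=(u_1+\dots+u_k)/(2k)$. On $C_t$ we have $-2kt\leq\langle y,u_i\rangle\leq0$ for each $i$. Thus $C_t$ lies in the product of a $k$-dimensional ball of radius $O(t)$ and a fixed $(n-k)$-dimensional ball, and (a) gives $\Hn(\partial C_t)=O(t^{k-1})$. The set $A_t$ contains all unit vectors within distance $t/\diam K$ of the $(k-1)$-dimensional set $Z$, so $\Hn(A_t)\geq ct^{n-k}$ for small $t$. By \eqref{push} and Lemma~\ref{cap},
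\[
c\,t^{p-1}\,t^{n-k}\leq S_K(T_uA_t)=O(t^{k-1})\qquad\text{as $t\to0^+$},
\]
which forces $2k\leq n+p$.
\end{proof}

\end{document}
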